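\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbf P}\def\E{\mathbf E}\def\R{\mathbb R}
\def\eps{\varepsilon}\def\cE{\mathcal E}\def\Ind{\mathbf 1}

\begin{document}
\title{Yaglom-type theorems for branching Brownian motion with absorption and any offspring distribution of finite mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study branching Brownian motion with absorption and critical drift, conditioned to be alive at a large time $t$. When the number of offspring $\xi$ has finite variance, Maillard and Schweinsberg found the joint limit law of the extinction time, the population size and the right-most position. We prove such a theorem, with a nondegenerate limit, assuming only that $1<\E\xi<\infty$. The normalization comes from the principal eigenvalue of a Schr\"odinger operator built from the offspring distribution. The finite variance limit law, in which the logarithm of the population size has order $t^{2/9}$, holds if and only if $\E[\xi;\xi>n]=o((\log n)^{-2})$. If this tail is asymptotic to a multiple of $(\log n)^{-\alpha}$ with $0<\alpha<2$, the exponent $2/9$ becomes $\alpha/(1+\alpha)^2$. The main step is an asymptotic formula for the hazard rate of the extinction time.
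\end{abstract}

\section{Introduction and main results}

Place finitely many particles in $(0,\infty)$. They move as independent Brownian motions with drift $-1$, and a particle that touches the origin is removed. At rate $\beta$, each particle is replaced by an independent random number of children, distributed as $\xi$. Our only standing assumption is
\[
1<\E\xi<\infty,\qquad \beta=\frac1{2(\E\xi-1)}.
\]
This choice of $\beta$ makes the drift critical, and the process dies out almost surely.

Kesten \cite{K} gave the first bounds on the probability of survival until time $t$ and on the size of the surviving population. Berestycki, Berestycki and Schweinsberg \cite{BBS} determined the survival probability up to a constant factor. Maillard and Schweinsberg \cite{MS} obtained its exact asymptotics and proved a Yaglom-type theorem, assuming $\E\xi^2<\infty$. Their methods were later applied to the all-time maximum \cite{MS2} and to slightly subcritical drift \cite{BLMS}. The purpose of this paper is to remove the moment assumption from the Yaglom-type theorem. We do not assume $\E[\xi\log^+\xi]<\infty$, nor any regularity of the tail of $\xi$.

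\subsection{Some notation}

We write $\P_\nu$ for the law of the process started from a deterministic nonempty configuration $\nu$, and $\P_x$ when $\nu$ is one particle at $x$. At time $s$ there are $M(s)$ particles, and the right-most one is at $R(s)$. The extinction time is $\zeta$. Let $q$ be the extinction probability when absorption is ignored, and let $\cE$ be an exponential random variable with mean one. Put $c=(3\pi^2/2)^{1/3}$. The relations $f\sim g$, $f\ll g$ and $f\asymp g$ mean that $f/g$ tends to one, tends to zero, and stays between two positive constants. The letter $C$ stands for positive constants which need not be the same at each occurrence.

For $0\le z\le1$ and $y\ge0$, let
\[
\kappa(z)=\beta\sum_{k\ge1}\P(\xi>k)\big(1-(1-z)^k\big),\qquad V(y)=\kappa(e^{-y}),\qquad H(y)=\beta\,\E[\xi;\xi>e^y].
\]
The function $V$ decreases to zero, and it is a smoothed version of $H$; see \eqref{VH}. Let $\lambda(y)$ be the principal Dirichlet eigenvalue of $-\frac12\frac{d^2}{dz^2}+V(z)$ on $(0,y)$, and set
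\[
\tau(y)=\int_0^y\frac{dz}{\lambda(z)},\qquad \ell=\tau^{-1}.
\]
If $H(y)\ll y^{-2}$, then $\lambda(y)\sim\pi^2/(2y^2)$ and $\ell(t)\sim ct^{1/3}$. Finally, define $L$ and, for large $t$, $h$ by
\[
e^{-L(t)}=\lim_{x\downarrow0}x^{-1}\P_x(\zeta>t),\qquad h(t)=\lambda(L(t)).
\]
We will see that $L$ is continuous and increases to infinity, so that $h$ decreases to zero.

\subsection{The survival probability}

When $\E\xi^2<\infty$, Theorem 1.1 of \cite{MS} gives $\P_x(\zeta>t)\sim Cxe^{x-ct^{1/3}}$. For branching random walks, logarithmic asymptotics are due to A\"id\'ekon and Jaffuel \cite{AJ}. Mallein \cite{Ma} found the necessary and sufficient condition for the usual first-order behavior of the closely related consistent maximal displacement. In our notation it reads $H(y)\ll y^{-2}$. Our first result covers every offspring distribution, and it describes the density of $\zeta$ as well as its tail.

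\begin{theorem}\label{survival}
As $t\to\infty$, we have $\tau(L(t))\sim t$ and $L(t)\sim\ell(t)$. If $0<x\ll h(t)^{-1/2}$, and in particular if $x$ is fixed, then
\[
\P_x(\zeta>t)\sim xe^{x-L(t)},\qquad -\frac{\partial}{\partial t}\P_x(\zeta>t)\sim h(t)\,\P_x(\zeta>t).
\]
\end{theorem}

\subsection{The conditioned process}

In the results below, the time $s\in[0,t]$ and the initial configuration $\nu_t$ depend on $t$, and
\begin{equation}\label{rare}
\lim_{t\to\infty}\P_{\nu_t}(\zeta>t)=0.
\end{equation}
The symbol $\Rightarrow$ denotes convergence in distribution under $\P_{\nu_t}(\,\cdot\mid\zeta>t)$. When $\E\xi^2<\infty$, the hypotheses on $\nu_t$ in \cite{MS} imply \eqref{rare}. The following is our main result. The basic case is $s=t$, with one initial particle at a fixed position.

\begin{theorem}\label{main}
Suppose \eqref{rare} holds and $R(0)\ll h(t)^{-1/2}$.
\begin{enumerate}
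\item If $h(t)(t-s)\to\omega\in[0,\infty)$, then
\[
\Big(h(t)(\zeta-t),\ h(t)\,\tau(\log M(s)),\ \frac{R(s)}{\log M(s)}\Big)\Rightarrow(\cE,\ \omega+\cE,\ 1).
\]
\item If $h(t)(t-s)\to\infty$ and $h(t)\log(t-s)\ll h(3(t-s))$, then
\[
h(t)\big(\zeta-t,\ L^{-1}(\log M(s))-(t-s)\big)\Rightarrow(\cE,\cE).
\]
\end{enumerate}
\end{theorem}

Nagaev and Wachtel \cite{NW} used a nonlinear normalization in a similar way for critical Galton--Watson processes. One would like to drop the restriction on $R(0)$. This is impossible in general, but it is possible under the mild condition
\begin{equation}\label{reg}
\lambda(y')\sim\lambda(y)\quad\text{whenever } y\to\infty\text{ and }y'\sim y.
\end{equation}
This condition holds if $\lambda$ is regularly varying, and also if $H(y)=O(y^{-2})$.

\begin{theorem}\label{allnu}
Under \eqref{reg}, part 1 of Theorem \ref{main} holds for all $\nu_t$ satisfying \eqref{rare}. There is an offspring distribution of finite mean for which it fails for some one-particle configurations satisfying \eqref{rare}.
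\end{theorem}

\begin{corollary}\label{explicit}
The following hold.
\begin{enumerate}
\item Suppose $y^\alpha H(y)\to a<\infty$, where either $0<\alpha<2$ and $a>0$, or $\alpha=2$ and $a\ge0$. In the first case let $\Lambda=a$. In the second let $\Lambda=j^2/2$, where $j$ is the first positive zero of the Bessel function $J_{\sqrt{2a+1/4}}$. Put $\gamma=1/(1+\alpha)$ and $c_*=(\Lambda/\gamma)^\gamma$. Then $L(t)\sim c_*t^\gamma$. If \eqref{rare} holds and $t^{\gamma-1}(t-s)\to\omega\in[0,\infty)$, then
\begin{equation}\label{power}
\Big(\frac{\zeta-t}{t^{1-\gamma}},\frac{\log M(s)}{t^{\gamma(1-\gamma)}},\frac{R(s)}{t^{\gamma(1-\gamma)}}\Big)\Rightarrow
\Big(\frac{\cE}{\gamma c_*},\ c_*\Big(\omega+\frac{\cE}{\gamma c_*}\Big)^{\gamma},\ c_*\Big(\omega+\frac{\cE}{\gamma c_*}\Big)^{\gamma}\Big).
\end{equation}
\item The convergence \eqref{power} with $\gamma=1/3$ and $c_*=c$, which is the conclusion of part 1 of \cite[Theorem 1.5]{MS}, holds if and only if $\E[\xi;\xi>n]\ll(\log n)^{-2}$.
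\item Start from one particle at a fixed position. Some deterministic multiple of $\log M(t)$ has a nonzero limit in distribution if and only if $\ell$ is regularly varying. The limit is then a multiple of $\cE^\gamma$, where $\gamma\in[1/3,1]$ is the index of $\ell$.
\end{enumerate}
\end{corollary}

The exponent $\gamma(1-\gamma)=\alpha/(1+\alpha)^2$ is not monotone in $\alpha$. Its maximum $1/4$ is attained at $\alpha=1$, where $\E[\xi\log^+\xi]$ becomes infinite.

Part 2 of \cite[Theorem 1.5]{MS} concerns the range $t^{2/3}\ll t-s\ll t$. It extends, on this whole range, to a class which contains every distribution in part 2 of the corollary.

\begin{theorem}\label{earlier}
Suppose $H(y)=O(y^{-2})$. Then $h(t)\asymp t^{-2/3}$, and there is a deterministic function $b\sim L$ with the following property. If \eqref{rare} holds and $T=t-s$ satisfies $t^{2/3}\ll T\ll t$, then
\[
h(t)\Big(\zeta-t,\ \frac{\log M(s)-L(T)+\log T}{h(T)},\ \frac{R(s)-b(T)}{h(T)}\Big)\Rightarrow(\cE,\cE,\cE).
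\]
\end{theorem}

\begin{remark}
We identify $L$ and $b$ only to first order. When $\E\xi^2<\infty$, the results of \cite{MS} give more precise information about these two functions, which we do not recover. No result of \cite{MS} is used in our proofs.
\end{remark}

\section{Tools, heuristics, and further results}

We replace the second moment estimates of \cite{MS} by comparisons between solutions of the FKPP equation. The connection with this equation goes back to McKean \cite{McK}. Derrida and Simon \cite{DS} used it to predict survival probabilities, and B\'erard and Gou\'er\'e \cite{BG} gave rigorous comparison arguments for survival forever.

\subsection{Marked particles and the FKPP equation}

Given $\phi:(0,\infty)\to[0,1]$, mark the particles alive at time $s$ independently, a particle at $x$ with probability $\phi(x)$. Let $A_s(\phi)$ be the event that some particle is marked, and let $S_s\phi(x)=\P_x(A_s(\phi))$. The branching property gives $\P_\nu(A_{s+r}(\phi))=\P_\nu(A_s(S_r\phi))$. These probabilities are monotone and subadditive in $\phi$. By thinning the marks, for $K\ge1$,
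\begin{equation}\label{thin}
\phi\le K\phi'\quad\text{implies}\quad \P_\nu(A_s(\phi))\le K\,\P_\nu(A_s(\phi')).
\end{equation}
If $\phi$ is nondecreasing, then so is $S_s\phi$, by translation.

The function $\tilde u(t,x)=S_t\phi(x)$ vanishes at $x=0$ and solves
\begin{equation}\label{fkpp}
\tilde u_t=\tfrac12\tilde u_{xx}-\tilde u_x+\big(\tfrac12-\kappa(\tilde u)\big)\tilde u.
\end{equation}
Hence $\tilde v=e^{-x}\tilde u$ solves $\tilde v_t=\frac12\tilde v_{xx}-\kappa(\tilde u)\tilde v$. In particular, $S_t$ preserves upper bounds of the forms $Ke^x$ and $Kxe^x$. Put $\tilde\psi=\tilde v/x$. If $B$ is a three-dimensional Brownian motion with $|B_0|=x\ge0$, the Feynman--Kac formula gives
\begin{equation}\label{FK}
\tilde\psi(t,x)=E_x\Big[\tilde\psi(0,|B_t|)\exp\Big(-\int_0^t\kappa(\tilde u(t-r,|B_r|))\,dr\Big)\Big].
\end{equation}
Weighting the law of $|B|$ by the integrand gives a diffusion $(Y_r)_{r\le t}$ with drift $1/x+(\tilde\psi_x/\tilde\psi)(t-r,x)$, which we call the \emph{spine} of $\phi$. Since $\kappa$ is increasing, \eqref{FK} shows that for $0\le g\le1$,
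\begin{equation}\label{spine}
S_t(g\phi)(x)\ge S_t\phi(x)\,E_x[g(Y_t)].
\end{equation}
We will often use that two copies of a one-dimensional diffusion can be coupled so as to keep their initial order.

When $\phi=1$ we omit the tildes, so $u(t,x)=\P_x(\zeta>t)$, and we write $u(t)$ for $u(t,\cdot)$. The limit $u(t,\infty)$ decreases to $1-q$ as $t\to\infty$. By concavity, $0\le z\kappa'(z)\le\kappa(z)$, so the reaction term in \eqref{fkpp} is $C^1$ on $[0,1]$. It is smooth on $(0,1]$. By standard parabolic regularity, $u_t$, $u_x$ and $u_{xx}$ are bounded and continuous on $[1,\infty)\times[0,\infty)$, and both $e^{-x}u_t$ and $e^{-x}u_x$ solve
\begin{equation}\label{lin}
g_t=\tfrac12g_{xx}-\big(\kappa(u)+u\kappa'(u)\big)g.
\end{equation}

\subsection{The hazard rate}

Define
\[
w=-u_t/u,\qquad p=u_x/u,\qquad \sigma=-u_t/u_x.
\]
Thus $w=\sigma p$ is the hazard rate of $\zeta$, and $\sigma$ is the speed of the level sets of $u$.

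Heuristically, $\log u(t,x)\approx x-L(t)$ for $x<L(t)$. Then $v$ solves a heat equation with killing rate about $V(L(t)-x)$, so it should decay at rate $\lambda(L(t))$. This suggests the equation $L'=\lambda(L)$, which is solved by $\ell$. The potential competes with diffusion when $V(y)\asymp y^{-2}$. Bouin and Henderson \cite{BH} found the same threshold for the delay of FKPP fronts on the whole line.

To make this rigorous we use the next two lemmas. Part 3 of the first is a version of the classical steepness principle; see \cite{Br,McK}.

\begin{lemma}\label{shape}
The following hold.
\begin{enumerate}
\item We have $u_t\le0<u_x$, and $\psi$ is nonincreasing in $x$. Hence $p\le1+1/x$ and $u(t,x)\le xe^{x-L(t)}$. The function $L$ is a continuous increasing bijection from $(0,\infty)$ to $\R$.
\item For each $\eps>0$ there is $\eta\in(0,1)$ such that $p\ge1-\eps$ wherever $u\le\eta$.
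\item The function $\sigma$ is nondecreasing in $x$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{eigen}
The function $\lambda$ is continuous and decreases to zero, and $\rho(y)=\pi/\sqrt{2\lambda(y)}$ is $1$-Lipschitz. For $0<d\le y$,
\begin{align}
V(y)+\frac{\pi^2}{2y^2}&\le\lambda(y)\le V(y-d)+\frac{\pi^2}{2d^2},\label{lamV}\\
(1-e^{-d})H(y+d)&\le V(y)\le H(y-d)+Ce^{-d}.\label{VH}
\end{align}
Under the hypothesis in part 1 of Corollary \ref{explicit}, $\lambda(y)\sim\Lambda y^{-\alpha}$.
\end{lemma}

It follows that $\rho(y)\le y$, that $\lambda(y+O(1))\sim\lambda(y)$, and that $\ell$ is concave with $ct^{1/3}\le\ell(t)\ll t$. If $H(y)=O(y^{-2})$, then $\rho(y)\asymp y$, and the Lipschitz property gives \eqref{reg}. We write $\rho_t=\rho(L(t))=\pi/\sqrt{2h(t)}$.

\begin{proposition}\label{hazard}
The following hold as $t\to\infty$.
\begin{enumerate}
\item We have $1/h(t)=O(t^{2/3})$. If $t'-t=O(1/h(t))$, then $h(t')\sim h(t)$ and $L(t')=L(t)+O(1)$. For large $t$ and $x\le\rho_t/4$,
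\begin{equation}\label{flat}
1-5h(t)(1+x)^2\le e^{L(t)}v_x(t,x)\le e^{L(t)}\psi(t,x)\le1.
\end{equation}
\item If $0<x\ll\rho_t$, then $w(t,x)\sim h(t)$.
\item For each $\eps>0$ there is $\eta>0$ such that, for large $t$, we have $w(t,x)\ge(1-\eps)h(t)$ wherever $u(t,x)\le\eta$.
\item Under \eqref{reg}, $\sup_xw(t,x)\sim h(t)$.
\end{enumerate}
\end{proposition}

\subsection{Comparing three observables}

We use three families of marking functions,
\[
\phi^1_y=u(L^{-1}(y)),\qquad \phi^2_y\equiv e^{-y},\qquad\phi^3_y=\Ind_{[y,\infty)}.
\]
For $\phi^1_y$, mark the particles that have descendants alive at time $s+L^{-1}(y)$. For $\phi^2_y$, give the particles independent uniform labels in $(0,1)$ and mark those with labels below $e^{-y}$. Let $e^{-M^*(s)}$ be the smallest label. Then
\begin{equation}\label{events}
A_s(\phi^1_y)=\{\zeta-s>L^{-1}(y)\},\quad A_s(\phi^2_y)=\{M^*(s)>y\},\quad A_s(\phi^3_y)=\{R(s)\ge y\}.
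\end{equation}
The labels are independent of the process, so $M^*(s)-\log M(s)$ is tight under our conditional laws. The next three propositions compare the events \eqref{events} with increasing precision.

\begin{proposition}\label{rough}
As $r\to\infty$, uniformly in $z>0$,
\begin{equation}\label{growth}
S_r\big(e^{-r/5}\Ind_{[z,\infty)}\big)\ge1-q-o(1)\quad\text{on }[z+3r,\infty).
\end{equation}
Let $i\in\{1,2,3\}$. For $r,y\ge1$ we have $S_r\phi^i_y(x)\le Cxe^{x-y}$. For each $\eps>0$ there is $K$ such that, as $y\to\infty$, uniformly in $x>0$,
\[
S_{Ky}\phi^i_y(x)\ge(1-q-o(1))\min\{1,xe^{x-(1+\eps)y}\}.
\]
\end{proposition}

\begin{proposition}\label{sharp}
Let $\Delta=10(\log T)/h(2T)$, so that $\Delta=O(T^{2/3}\log T)$, and let $y=L(T-\Delta)$. As $T\to\infty$, we have $S_1\phi^2_y\ll u(T-2\Delta+1)$ uniformly on $(0,\infty)$. Also, uniformly in $s\ge T$ and $x\le\rho_{s+T}/20$,
\[
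S_s\phi^2_y(x)\ge(1-o(1))\,u(s+T,x).
\]
\end{proposition}

\begin{proposition}\label{harnack}
Suppose $H(y)=O(y^{-2})$. For $i=1,2,3$ there is a function $G_i(y)\sim y$ such that, for large $y$,
\begin{equation}\label{comparable}
S_r\phi^i_y\asymp u\big(L^{-1}(G_i(y))\big)\quad\text{uniformly on }(0,\infty)\text{ and in }r\in[3y^2,10y^2].
\end{equation}
We have $G_1(y)=y$ and $G_2(y)=y+3\log y+O(1)$. If $0\le z\ll y$, then $G_3(y+z)=G_3(y)+z+O(1)$.
\end{proposition}

\subsection{Organization of the paper}

Section \ref{secsurv} proves Proposition \ref{hazard} and Theorem \ref{survival}. Section \ref{seccond} deduces the conditional limit theorems from Propositions \ref{rough}--\ref{harnack}. These propositions are proved in Section \ref{seccomp}, which does not use Section \ref{seccond}. Section \ref{secprelim} contains the proofs of Lemmas \ref{shape} and \ref{eigen}, which do not depend on Sections \ref{secsurv}--\ref{seccomp}.

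\section{Survival until time $t$}\label{secsurv}

In this section $h$ and $L$ stand for $h(t)$ and $L(t)$. We begin with an upper bound on $\sigma$.

\begin{lemma}\label{speed}
Uniformly in $t>0$ and $x\ge1$, as $u(t,x)\to0$,
\[
\sigma(t,x)\le(1+o(1))(1+1/x)^2\lambda(-\log u(t,x)).
\]
\end{lemma}

\begin{proof}
Let $\sigma_0=\min\{\sigma(t,x),1\}$, $y=-\log u(t,x)$ and $k=1+1/x$. By Lemma \ref{shape}, we have $u_t+\sigma_0u_x\le0$ to the right of $x$, and $u(t,x+z)\le e^{kz-y}$. By \eqref{fkpp}, the positive function $g(z)=e^{-(1-\sigma_0)z}u(t,x+z)$ therefore satisfies
\[
-\tfrac12g''+V(y-kz)g\ge(\sigma_0-\sigma_0^2/2)g\quad\text{on }[0,y/k].
\]
Integrate against the principal Dirichlet eigenfunction of the operator on the left. This shows that $\sigma_0-\sigma_0^2/2$ is at most its principal eigenvalue, which is at most $k^2\lambda(y)$ by scaling. Since $\lambda(y)\to0$, the lemma follows.
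\end{proof}

\begin{proof}[Proof of part 1 of Proposition \ref{hazard}]
If $x\le\rho_t/4$, then $-\log u(t,x)\ge L-2x\ge L-\rho_t/2$. As $\rho$ is $1$-Lipschitz, $\lambda(-\log u(t,x))\le4h$. We use \eqref{lamV}, and Lemma \ref{speed} at the point $\rho_t/4$ together with the monotonicity of $\sigma$. For large $t$ this gives
\begin{equation}\label{apriori}
\kappa(u(t,x))\le4h,\qquad\sigma(t,x)\le5h\qquad(x\le\rho_t/4).
\end{equation}
On this interval, $\frac12v_{xx}\ge v_t=-\sigma pv\ge-5h(1+x)e^{-L}$. Integrating from $v_x(t,0)=e^{-L}$ gives the first inequality in \eqref{flat}. The other two hold because $\psi$ is nonincreasing.

Now let $y(t)=-\log u(t,1)$. Then $y(t)=L-1+o(1)$ and $0\le y'(t)\le10h$. So $\rho(y(t))^3$ has a bounded derivative for large $t$, and $\rho(y(t))=\rho_t+O(1)$. Hence $\rho_t=O(t^{1/3})$, and $\rho_{t'}=\rho_t+O(1)$ if $t'-t=O(\rho_t^2)$. For such $t'$ we get $h(t')\sim h$, and then $L(t')-L=O(1)$ from the bound on $y'$.
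\end{proof}

Next we bound the hazard rate from below on average.

\begin{lemma}\label{average}
For each $\eps>0$ there is $k$ such that $L(t)-L(t-k/h)\ge(1-\eps)k$ for large $t$.
\end{lemma}

\begin{proof}
Let $\lambda_t$ be the infimum of $Q=\int_0^\infty(\frac12\varphi'^2+\kappa(u(t))\varphi^2)$ over $\varphi\in C_c^\infty(0,\infty)$ with $\int\varphi^2=1$. We first show that $\liminf\lambda_t/h\ge1$. It suffices to consider $\varphi$ with $Q\le h$.

Fix $\delta\in(0,1)$ and take $\eta$ from Lemma \ref{shape}, with $\delta$ in place of $\eps$. Since $u(t,1)\ge e^{-L}$ for large $t$ by \eqref{flat},
\[
u(t,x)\ge\min\{\eta,e^{(1-\delta)x-L-1}\}\qquad(x\ge1).
\]
Let $x_1$ be the point where the two terms agree. Then $\int_{x_1}^\infty\varphi^2\le Q/\kappa(\eta)$. Choose $d$ with $(1+1/\delta)/(2d^2)\le\delta\kappa(\eta)$. Let $\chi$ be $1$ on $[0,x_1]$, $0$ on $[x_1+d,\infty)$, and linear in between. Put $y=L+1+d$.

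The potential $V(y-(1-\delta)x)$ is at most $\kappa(u(t,x))$ on $[1,x_1+d]$. It is $o(1)$ on $[0,1]$, and $\int_0^1\varphi^2\le Q$. Using $((\chi\varphi)')^2\le(1+\delta)\varphi'^2+(1+1/\delta)\chi'^2\varphi^2$ and scaling, we get
\[
(1-\delta)^2\lambda(y)\int(\chi\varphi)^2\le\int\Big(\tfrac12((\chi\varphi)')^2+V(y-(1-\delta)x)(\chi\varphi)^2\Big)\le(1+2\delta+o(1))Q.
\]
Here $\int(\chi\varphi)^2\to1$ and $\lambda(y)\sim h$. Since $\delta$ is arbitrary, $\liminf\lambda_t/h\ge1$.

Let $r=k/h$ with $k>1$. By \eqref{FK} and the monotonicity of $u$ and $\psi$,
\[
e^{L(t-r)-L(t)}\le E_0\exp\Big(-\int_0^r\kappa(u(t,|B_{r'}|))\,dr'\Big).
\]
The event $\{|B_r|>3kh^{-1/2}\}$ has probability at most $Ce^{-k}$. On its complement, ignore the potential until time $1/h$. The density of $B_{1/h}$ has norm $Ch^{3/4}$ in $L^2(\R^3)$, and the indicator of the ball of radius $3kh^{-1/2}$ has norm $Ck^{3/2}h^{-3/4}$. On radial functions, the killed semigroup over the remaining time has norm $e^{-(k-1)\lambda_t/h}$. Thus $\limsup_te^{L(t-r)-L(t)}\le Ck^{3/2}e^{-k}$, and we take $k$ large.
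\end{proof}

The following lemma carries a lower bound at one time forward to later times.

\begin{lemma}\label{forward}
If $t>t_0\ge1$ and $x\ge x_0>0$, then
\[
w(t,x)\ge\sigma(t_0,x_0)\Big(p(t,x)-\frac{(1+x_0)e^{-L(t_0)}}{v(t,x)}\exp\Big(-\frac{(x-x_0)^2}{2(t-t_0)}\Big)\Big).
\]
\end{lemma}

\begin{proof}
Let $\sigma_0=\sigma(t_0,x_0)$. The function $g=e^{-x}(u_t+\sigma_0u_x)=(\sigma_0p-w)v$ is a bounded solution of \eqref{lin}. By Lemma \ref{shape}, $g(t_0,\cdot)\le0$ on $[x_0,\infty)$, and $g(r,x_0)\le\sigma_0(1+x_0)e^{-L(t_0)}$ for $r\ge t_0$. So $g(t,x)$ is at most this last bound times the probability that Brownian motion from $x$ hits $x_0$ within time $t-t_0$.
\end{proof}

\begin{proof}[Proof of parts 2 and 3 of Proposition \ref{hazard}]
Fix a small $\eps>0$, let $x_0=1/\eps$, and take $k$ from Lemma \ref{average}. By \eqref{flat} and the mean value theorem, for large $t$ there is $t_0\in(t-k/h,t)$ with $w(t_0,x_0)\ge(1-2\eps)h$. Hence $\sigma(t_0,x_0)\ge(1-3\eps)h$. Also $L(t_0)=L+O(1)$. For fixed $x\ge x_0$, Lemma \ref{forward} and \eqref{flat} give
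\[
\liminf_{t\to\infty}w(t,x)/h\ge(1-3\eps)(1-C/x),
\]
where $C$ depends on $\eps$ but not on $x$. Lemma \ref{speed} gives $\limsup_tw(t,x)/h\le(1+1/x)^3$. So we can fix $x_1\ge x_0$ such that, for large $t$,
\begin{equation}\label{x1}
|w(t,x_1)/h-1|\le4\eps.
\end{equation}

Consider first $x\le x_1$. The function $g=-v_t=wv$ solves \eqref{lin} on $[t-\rho_t,t]\times[0,x_1]$ and vanishes at $x=0$. By \eqref{apriori}, on this rectangle $g=O(he^{-L})$ and the potential is $O(h)$, while $h\rho_t\to0$. Moreover $L(t-\rho_t)=L+o(1)$, by the bound on $y'$ in the proof of part 1. Brownian motion from $x$ leaves $(0,x_1)$ through $x_1$ with probability $x/x_1$. By Markov's inequality, it takes longer than $\rho_t$ to leave with probability at most $xx_1/\rho_t$. The Feynman--Kac formula and \eqref{x1} now give
\[
|g(t,x)-xhe^{-L}|\le(4\eps+o(1))\,xhe^{-L}.
\]
Therefore $|w(t,x)/h-1|\le5\eps$ for large $t$ and all $x\le x_1$.

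For $x\ge x_1$ we have $\sigma(t,x)\ge\sigma(t,x_1)\ge(1-5\eps)h$. By Lemma \ref{shape}, $w(t,x)\ge(1-6\eps)h$ if also $u(t,x)\le\eta$. This proves part 3 and the lower bound in part 2. Finally, if $x_1\le x\ll\rho_t$, Lemma \ref{speed} gives $w(t,x)\le(1+\eps)^3(1+o(1))\lambda(L-2x)$, and $\lambda(L-2x)\sim h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{survival}]
The displayed statements follow from \eqref{flat} and part 2 of Proposition \ref{hazard}. With $y(t)=-\log u(t,1)$ we have $y'\sim\lambda(y)$, and so $\tau(y(t))\sim t$. Also $\tau(L)-\tau(y(t))=O(1/h)\ll t$. Hence $\tau(L)\sim t$, and $L\sim\ell(t)$ by the concavity of $\ell$.
\end{proof}

We record some consequences. By letting $x\downarrow0$ in part 2 of Proposition \ref{hazard}, and by \eqref{flat}, as $t\to\infty$,
\begin{equation}\label{conseq}
L(t')-L(t)\sim\int_t^{t'}h(r)\,dr\quad(t'>t),\qquad u(t,x)\ge\tfrac12xe^{x-L(t)}\quad(x\le\rho_t/10).
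\end{equation}
Fix $\eta_0\in(0,1-q)$ such that, for large $t$, we have $p\ge1/2$ and $w\ge h/2$ wherever $u\le\eta_0$. Define $x_*(t)$ by $u(t,x_*(t))=\eta_0$. Then
\begin{equation}\label{front}
x_*(t)\sim L(t),\qquad x_*'(t)=\sigma(t,x_*(t))\ge\sigma(t,1)\ge h(t)/3\quad\text{for large }t.
\end{equation}
The lower bound on $x_*$ comes from $\eta_0\le x_*e^{x_*-L}$. For the upper bound, $\log u(t,\cdot)$ is at least $-L$ at $1$. Its slope is at least $1-\eps$ until it reaches $\log\eta$, and at least $1/2$ up to $x_*$.

\begin{proof}[Proof of part 4 of Proposition \ref{hazard}]
Condition \eqref{reg} implies $\lambda(y/2)\le C\lambda(y)$ for large $y$, and hence
\begin{equation}\label{doubling}
y\tau'(y)\le C\tau(y).
\end{equation}
It also implies $h(t)\sim\ell'(t)$, so that $\ell(t)\le Cth(t)$, and $h(t')\sim h(t)$ whenever $t'\sim t$.

Fix $\eps>0$. By \eqref{front}, there is $\delta\in(0,1)$ such that for large $t$,
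\[
h((1-\delta)t)\le(1+\eps)h,\qquad x_*(t)-x_*((1-\delta)t)\le(1+\eps)\delta th.
\]
By Markov's inequality, the closed set $\Gamma=\{r\in[(1-\delta)t,t]:x_*'(r)\le(1+2\eps)h\}$ has measure at least $t/C$. If $r\in\Gamma$ and $x\le x_*(r)$, then $w(r,x)\le(1+2\eps)^2h$. For $x\le1/\eps$ this follows from part 2. For $x>1/\eps$ it follows from $\sigma(r,x)\le x_*'(r)$ and $p\le1+\eps$.

Let $Y$ be the spine of the function $1$ over time $t$, started from any $x$. Comparing \eqref{lin} with the equation for $v$ shows that
\[
w(t-r,Y_r)\exp\Big(-\int_0^r(u\kappa'(u))(t-r',Y_{r'})\,dr'\Big),\qquad 0\le r\le\delta t,
\]
is a martingale. Stop it at the first $r$ such that $t-r\in\Gamma$ and $Y_r\le x_*(t-r)$. If there is no such $r$, the integral up to time $\delta t$ is at least $t/C$, because $z\kappa'(z)\ge\eta_0\beta\P(\xi>1)$ for $z\ge\eta_0$.

Furthermore, $\sup_xw((1-\delta)t,x)\le e^{o(t)}$. For $x\le1$ this follows from part 2. For $x>1$, use the boundedness of $u_t$ and $u((1-\delta)t,x)\ge e^{-L}$. Hence $w(t,x)\le(1+2\eps)^2h+e^{-t/C}$, and the last term is $o(h)$.
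\end{proof}

\section{Conditioning on survival}\label{seccond}

Write $\P=\P_{\nu_t}$, and call an event \emph{negligible} if its probability is $o(\P(\zeta>t))$. Assume \eqref{rare}, together with either $R(0)\ll\rho_t$ or \eqref{reg}. If $x_i$ are the initial positions, then $\P(\zeta>t)=1-\prod_i(1-u(t,x_i))\sim\sum_iu(t,x_i)$. Proposition \ref{hazard} gives $u(t+\theta/h(t),x_i)\sim e^{-\theta}u(t,x_i)$, uniformly in $i$ and locally uniformly in $\theta\in\R$. Under \eqref{reg}, one first uses part 4 to see that these probabilities tend to zero, so that part 3 applies. Therefore
\begin{equation}\label{ratio}
\P(\zeta>t+\theta/h(t))\sim e^{-\theta}\P(\zeta>t)\quad\text{locally uniformly in }\theta\in\R.
\end{equation}
In particular, $h(t)(\zeta-t)\Rightarrow\cE$.

\begin{lemma}\label{nest}
Let $0<\eps\le1/3$, and let $r$ be so large that $u(r,\infty)\le(1+\eps)(1-q)$. Let $\phi$ and $\phi'$ be two of the markings in \eqref{events}. Suppose that for each $x$, either $S_r\phi'(x)\le\eps S_r\phi(x)$ or $S_r\phi(x)\ge(1-\eps)(1-q)$. Then for all $\nu$ and $s\ge r$,
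\[
\P_\nu\big(A_s(\phi')\setminus A_s(\phi)\big)\le3\eps\,\P_\nu(A_s(\phi)).
\]
\end{lemma}

\begin{proof}
Having at least one of the two marks is a marking with some function $\phi''\le\phi+\phi'$. We have $S_r\phi''\le\min\{S_r\phi+S_r\phi',u(r,\infty)\}\le(1+3\eps)S_r\phi$. Now apply \eqref{thin} at time $s-r$.
\end{proof}

\begin{lemma}\label{first}
If \eqref{ratio} holds and $h(t)(t-s)\to\omega<\infty$, then $\log M(s)/L(\zeta-s)\Rightarrow1$ and $R(s)/L(\zeta-s)\Rightarrow1$.
\end{lemma}

\begin{proof}
Fix $\theta,\eps>0$ and $i,j\in\{1,2,3\}$. Let $y=\theta\ell(1/h(t))$, so that $1\ll y\ll s$. Take $K$ from Proposition \ref{rough}. We apply Lemma \ref{nest} with $r=Ky$, $\phi=\phi^i_y$ and $\phi'=\phi^j_{(1+2\eps)y}$. Where $xe^{x-(1+\eps)y}\le1$, we have $S_r\phi'\le Ce^{-\eps y}S_r\phi$. Elsewhere $S_r\phi\ge1-q-o(1)$. Also $\P(A_s(\phi))\le\P(\zeta>s)\le C\P(\zeta>t)$ by \eqref{ratio}. Hence $A_s(\phi^j_{(1+2\eps)y})\setminus A_s(\phi^i_y)$ is negligible.

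Since $h(t)(\zeta-s)\Rightarrow\omega+\cE$ and $\ell$ is concave, $L(\zeta-s)/\ell(1/h(t))$ is tight in $(0,\infty)$. Let $\theta$ range over a fine finite grid. By \eqref{events}, both $M^*(s)/L(\zeta-s)$ and $R(s)/L(\zeta-s)$ tend to one. Finally, $M^*(s)-\log M(s)$ is tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that in both cases
\begin{equation}\label{predict}
h(t)\big(L^{-1}(\log M(s))-(\zeta-s)\big)\Rightarrow0.
\end{equation}
Fix $\theta>0$, let $T=t-s+\theta/h(t)$, and take $\Delta$ and $y$ as in Proposition \ref{sharp}. Then $h(t)\Delta\to0$, and $s\ge T$ for large $t$. In part 1 this holds because $\Delta\ll T=O(1/h(t))$. In part 2 it holds because $T\sim t-s$, and because the hypothesis forces $3(t-s)<t$. Also $\rho_{s+T}\sim\rho_t$.

Let $A=\{M^*(s)>y\}$. Proposition \ref{sharp}, subadditivity and \eqref{thin} give
\begin{align*}
\P(A\cup\{\zeta>s+T-2\Delta\})&\le(1+o(1))\P(\zeta>s+T-2\Delta),\\
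\P(A)&\ge(1-o(1))\P(\zeta>s+T).
\end{align*}
By \eqref{ratio}, both right-hand sides are asymptotic to $e^{-\theta}\P(\zeta>t)$. So the symmetric difference of $A$ and $\{\zeta>s+T\}$ is negligible. Letting $\theta$ range over a fine finite grid gives \eqref{predict} with $M^*(s)$ in place of $\log M(s)$. By \eqref{conseq}, $L(T+\eps/h(t))-L(T)\to\infty$ for every $\eps>0$, because $\eps/h(t)\gg\Delta$. So the tight difference $M^*(s)-\log M(s)$ has no effect, and \eqref{predict} holds.

Part 2 is now immediate. Part 1 follows from \eqref{predict}, the relation $L^{-1}\sim\tau$ of Theorem \ref{survival}, and Lemma \ref{first}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allnu}]
Under \eqref{reg}, inequality \eqref{doubling} shows that $\tau(y')\sim\tau(y)$ whenever $y'\sim y$. Lemma \ref{first} then gives $\tau(\log M(s))/(\zeta-s)\Rightarrow1$ and $R(s)/\log M(s)\Rightarrow1$. This proves the first assertion.

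For the second, let $n_k=2^{(k!)^3}$ and $\P(\xi=n_k)=1/(k!\,n_k)$ for $k\ge2$, and put the remaining mass at $2$. Write $\eps=1/k!$ and $y=\log n_k\asymp\eps^{-3}$, and let $k\to\infty$. Then $H(y-1)\ge\beta\eps$ and $H(y)\ll\eps$. By Lemma \ref{eigen},
\[
\lambda(y-2)\ge\eps/C,\qquad\lambda(y+2/\eps)\ll\eps.
\]
Define $t_0$ and $t$ by $L(t_0)=y-2$ and $h(t)=h(t_0)/10$. For $t'\in[t,t+1/h(t)]$, the last display and \eqref{conseq} give $L(t')-L(t_0)\le C/\eps$ and $t'-t_0\le C/\eps^2$.

Start with one particle at $x=y/2$. Then $u(t',x)\to0$, so \eqref{rare} holds along these times and $p(t',x)\ge1-o(1)$. Also $v(t',x)\ge e^{-x-L(t')}$. In Lemma \ref{forward} with $x_0=1$, the subtracted term is therefore at most $2\exp(x+C/\eps-\eps^2x^2/C)$, which tends to zero. Since $\sigma(t_0,1)\ge h(t_0)/3$, we get $w(t',x)\ge3h(t)$ for large $k$. Hence $\P_x(h(t)(\zeta-t)>1\mid\zeta>t)\le e^{-3}$, whereas $\P(\cE>1)=e^{-1}$.
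\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
In part 1 we have $\lambda(y)\sim\Lambda y^{-\alpha}$. So \eqref{reg} holds, $\tau(y)\sim(y/c_*)^{1/\gamma}$, $L(t)\sim c_*t^\gamma$ and $h(t)\sim\gamma c_*t^{\gamma-1}$. Now apply Theorem \ref{allnu}.

Sufficiency in part 2 is the case $\alpha=2$, $a=0$, for which $j=\pi$. Conversely, suppose the convergence holds for one particle at a fixed position. Then $h(t)\sim(c/3)t^{-2/3}$ by Theorem \ref{main}, and $L(t)\sim ct^{1/3}$ by \eqref{conseq}. So $y^2\lambda(y)\to c^3/3=\pi^2/2$. Now \eqref{lamV} gives $y^2V(y)\to0$, and \eqref{VH} gives $y^2H(y)\to0$.

For part 3, Theorem \ref{main} and the concavity of $\ell$ show that $\log M(t)/b_t$ and $\ell(\cE/h(t))/b_t$ have the same limits in distribution, for any $b_t>0$. This proves sufficiency. If there is a nonzero limit, then the quantiles $\ell(\theta/h(t))/b_t$ converge for almost every $\theta>0$. By concavity they converge to a positive limit for every $\theta>0$. Since $1/h$ is continuous and tends to infinity, $\ell(\theta r)/\ell(r)$ converges as $r\to\infty$. So $\ell$ is regularly varying. Its index lies in $[1/3,1]$ because $ct^{1/3}\le\ell(t)\ll t$.
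\end{proof}

\begin{proof}[Proof of Theorem \ref{earlier}]
Here $\lambda(y)\asymp y^{-2}$ and \eqref{reg} holds, so $L(t)\asymp t^{1/3}$ and $h(t)\asymp t^{-2/3}$. By Proposition \ref{harnack}, we can choose $b_i=b_i(T)\sim L(T)$ with $G_i(b_i)=L(T)+O(1)$. We take $b_1=L(T)$ and $b_2=L(T)-\log T$, and set $b=b_3$. Let $D=h(T)/h(t)$, so that $1\ll D\ll L(T)$. By \eqref{conseq}, for each $\theta>0$,
\begin{equation}\label{slope}
L(T+\theta/h(t))-L(T)\sim\theta D.
\end{equation}

Fix $0<\theta<\theta'$ and $i,j\in\{1,2,3\}$. Let $\phi=\phi^i_{b_i+\theta D}$, $\phi'=\phi^j_{b_j+\theta'D}$ and $r=5L(T)^2$. By Proposition \ref{harnack} and \eqref{slope}, there are times $T_1=T+(\theta+o(1))/h(t)$ and $T_2=T+(\theta'+o(1))/h(t)$ such that
\[
S_{r'}\phi\asymp u(T_1)\quad(4r/5\le r'\le r),\qquad S_r\phi'\asymp u(T_2).
\]
Let $\eps>0$. If $r_1$ is a sufficiently large constant, then $S_{r-r_1}\phi\ge e^{-r_1/5}$ on $[x_*(T_1),\infty)$. So \eqref{growth} gives $S_r\phi\ge(1-\eps)(1-q)$ on $[x_*(T_1)+3r_1,\infty)$.

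To handle smaller $x$, let $T_3=(T_1+T_2)/2$. By \eqref{front}, $x_*(T_3)-x_*(T_1)\to\infty$. So for $x\le x_*(T_1)+3r_1$ we have $u(T_3,x)\le\eta_0$, and hence
\[
u(T_2,x)\le u(T_1,x)\exp\Big(-\frac12\int_{T_3}^{T_2}h\Big)\ll u(T_1,x).
\]
Thus Lemma \ref{nest} applies. Also $\P(A_s(\phi))\le C\P(\zeta>s-r+T_1)\le C\P(\zeta>t)$, because $r\ll1/h(t)$. As $\eps$ is arbitrary, $A_s(\phi')\setminus A_s(\phi)$ is negligible.

By \eqref{slope}, $(L(\zeta-s)-b_1)/D-h(t)(\zeta-t)\Rightarrow0$. Letting $\theta$ and $\theta'$ range over a fine finite grid, we get the same statement for $(M^*(s)-b_2)/D$ and $(R(s)-b_3)/D$. Since $D\to\infty$, we may replace $M^*(s)$ by $\log M(s)$.
\end{proof}

\section{Comparison estimates}\label{seccomp}

\subsection{Proof of Proposition \ref{rough}}

Without absorption, the population size $Z_r$ satisfies $r^{-1}\log Z_r\to1/2$ on the event of survival. This is a consequence of the Seneta--Heyde theorem and needs only a finite mean; see \cite{AN}. The expected number of particles at time $r$ whose path has ever been $3r$ below its starting point is at most $e^{r/2}e^{-2r}$. So, with probability $1-q-o(1)$, a particle above $z+3r$ has at least $e^{r/4}$ unabsorbed descendants above $z$ at time $r$. This proves \eqref{growth}.

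The upper bound for $i=1,3$ holds because $\phi^i_y(x)\le xe^{x-y}$. For $i=2$ it follows from \eqref{FK}.

For the lower bound, note that for large $y$ we have $\phi^i_y\ge e^{z-y-1}\Ind_{[z,z+1]}$, where $z=1$ if $i=1,2$ and $z=y$ if $i=3$. Fix a small $\delta>0$, let $K=1/\delta$, and put $\phi=e^{z-y-1-2\delta y}\Ind_{[z,z+1]}$. Then $S_r\phi(x)\le e^{x-y-2\delta y}$ for all $r$. So the potential in \eqref{FK} is at most $V(\delta y)=o(1)$ on the ball of radius $(1+\delta)y$.

Let $x\le y$ and $Ky/2\le r\le Ky$. The probability that $|B_r|\in[z,z+1]$ is at least $C^{-1}r^{-3/2}e^{-(y+1)^2/(2r)}$. Given any such endpoint, the Brownian bridge stays in the ball with probability tending to one. Hence, for large $y$,
\begin{equation}\label{weak}
S_r\phi^i_y(x)\ge S_r\phi(x)\ge xe^{x-y-4\delta y}\qquad(x\le y).
\end{equation}
By monotonicity, $S_r\phi^i_y\ge e^{-4\delta y}$ on $[y,\infty)$. We use this at time $Ky-20\delta y$ and then apply \eqref{growth} for time $20\delta y$. This gives $S_{Ky}\phi^i_y\ge1-q-o(1)$ on $[(1+60\delta)y,\infty)$. For smaller $x$, \eqref{weak} and monotonicity give $S_{Ky}\phi^i_y(x)\ge xe^{x-(1+65\delta)y}$. Now take $\delta\le\eps/65$.\qed

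\subsection{Proof of Proposition \ref{sharp}}

Let $\mu_t$ be the probability measure on $(0,\infty)$ with density proportional to $x^2\psi(t,x)=xv(t,x)$. We will use it to control the position of the spine.

\begin{lemma}\label{mass}
Let $z=\min\{\sqrt{T\log T},\,L(2T)-5\log T\}$. Then $\mu_{2T}(z,\infty)\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Integration by parts gives
\[
\frac d{dt}\int xv=-\int x\kappa(u)v,\qquad\frac d{dt}\int x^3v=3\int xv-\int x^3\kappa(u)v.
\]
Therefore $\frac d{dt}\int x^2d\mu_t=3-\operatorname{Cov}_{\mu_t}(x^2,\kappa(u))\le3$, because both functions in the covariance are increasing. So $\mu_{2T}(\sqrt{T\log T},\infty)\le C/\log T$.

Write $L=L(2T)$, so that $T^{1/3}\le L\le T$ for large $T$. Since $\psi$ is nonincreasing, the density of $\mu_{2T}$ at $x$ is at most $3/x$. So the interval $[L-5\log T,L+5\log T]$ has mass $o(1)$. Finally, $v\le e^{-x}$, while $\int xv\ge e^{-L}/C$ by \eqref{conseq}. So the mass beyond this interval is at most $CT^{-4}$.
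\end{proof}

A first moment bound gives $S_1\phi^2_y(x)\le Ce^{-y}\min\{x,1\}$. By \eqref{conseq}, $u(T',x)\ge\frac12e^{-L(T')}\min\{x,1\}$ for $T'=T-2\Delta+1$, and $y-L(T')\to\infty$. This proves the first assertion of the proposition.

For the second, note that $\phi^2_y\ge e^{-1}\Ind_{(0,1]}u(T-\Delta)$. The spine of $u(T-\Delta)$ has drift at most $1/x$, so it is stochastically smaller than $|B|$. For $x\le z$ we have $P_x(|B_T|\le1)\ge T^{-2}/C$. By \eqref{spine}, and then by the choice of $\eta_0$ and $\Delta$,
\[
S_T\phi^2_y(x)\ge T^{-3}u(2T-\Delta,x)\ge T^{-3}\min\{\eta_0,T^5u(2T,x)\}\qquad(x\le z).
\]
For such $x$ we also have $u(2T,x)\le xT^{-5}\le\eta_0T^{-3}$. Hence $S_T\phi^2_y\ge\Ind_{(0,z]}u(2T)$. Another application of \eqref{spine} gives
\[
S_s\phi^2_y(x)\ge(1-\chi(x))\,u(s+T,x),\qquad\chi(x)=P_x(Y_{s-T}>z),
\]
where $Y$ is the spine of $u(2T)$ over time $s-T$.

It remains to bound $\chi$. Let $d=\rho_{s+T}/10$ and
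\[
g(x)=E_x\Big[\exp\Big(-\int_0^{s-T}\kappa(u(2T+r,|B_r|))\,dr\Big);\ |B_{s-T}|\le d\Big].
\]
By coupling, $g$ is nonincreasing and $\chi$ is nondecreasing. Reversing time for Brownian motion in $\R^3$ gives
\[
\frac{\int_0^dx^2\psi(s+T,x)\chi(x)\,dx}{\int_0^dx^2\psi(s+T,x)\,dx}=\frac{\int_z^\infty g\,d\mu_{2T}}{\int_0^\infty g\,d\mu_{2T}}\le\mu_{2T}(z,\infty).
\]
By \eqref{conseq}, $\psi(s+T,\cdot)$ varies by a factor of at most two on $[0,d]$. So $\chi(x)\le\chi(d/2)\le C\mu_{2T}(z,\infty)$ for $x\le d/2$, and Lemma \ref{mass} completes the proof.\qed

\subsection{Proof of Proposition \ref{harnack}}

If $L(T)\asymp y$, then $h(T)\asymp y^{-2}$, and part 4 of Proposition \ref{hazard} gives
\begin{equation}\label{slow}
u(T+r)\asymp u(T)\qquad(0\le r\le10y^2).
\end{equation}
This settles the case $i=1$.

Now let $i\in\{2,3\}$ and $\tilde u(r)=S_r\phi^i_y$. Define $G_i(y)=-\log\tilde\psi(y^2,0)$ and $T=L^{-1}(G_i(y))$. Proposition \ref{rough} gives $G_i(y)\ge y-C$. It also gives $\tilde u(Ky)\ge\phi^1_{(1+\eps)y}/C$, so $G_i(y)\le(1+\eps)y+C$ by \eqref{thin} and \eqref{slow}. Thus $G_i(y)\sim y$. By \eqref{conseq} and \eqref{front}, there is $\delta\in(0,1/4)$ such that for large $y$,
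\begin{equation}\label{ends}
\psi(T,\cdot)\asymp e^{-G_i(y)}\ \text{ on }[0,2\delta y],\qquad u(T)\ge\eta_0\ \text{ on }[2y,\infty).
\end{equation}

We need two further facts. First, $\tilde u\le e^{x-y}$. So on the ball of radius $y/2$ in $\R^3$, the function $\tilde\psi$ solves a heat equation with potential at most $V(y/2)=O(y^{-2})$. After scaling space by $y$ and time by $y^2$, the parabolic Harnack inequality \cite{Li} applies with constants independent of $y$. It bounds the supremum of a nonnegative solution over a compact set by a constant times its infimum over a strictly later compact set.

Second,
\begin{equation}\label{drift}
\tilde\psi_x(r,x)/\tilde\psi(r,x)\le C/y\qquad(x\le3y,\ r\ge y^2).
\end{equation}
To see this, let $\psi^0$ be given by \eqref{FK} without the potential. Then $\tilde\psi/\psi^0$ is the expectation of the exponential in \eqref{FK} for a Doob transform of $|B|$, so it is nonincreasing in $x$ by coupling. If $i=2$, then $\psi^0$ is also nonincreasing. If $i=3$, then $\psi^0(r,\cdot)$ is a multiple of $\int_{|z|\ge y}e^{-|z-x|^2/(2r)}e^{-|z|}|z|^{-1}dz$. The Gaussian factor is at most one, and it is bounded below for $|z|\le2y$. Differentiating under the integral gives $|\nabla\psi^0|\le C\psi^0/y$. This proves \eqref{drift}.

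By comparison and scaling, a diffusion with drift at most $1/x+C/y$ on $(0,3y]$, started below $2y$, lies in $(0,\delta y]$ at time $y^2$ with probability at least $1/C$. This applies to the spines of $\tilde u(y^2)$ and of $u(T)$.

By \eqref{ends} and \eqref{drift}, $\tilde u(y^2)\le Cu(T)$ on $(0,\delta y]$. So \eqref{spine} gives $\tilde u(2y^2)\le Cu(T+y^2)\le Cu(T)$ on $(0,2y]$. By \eqref{ends}, $\tilde u(2y^2)\le Cu(T)$ everywhere. In the other direction, the Harnack inequality gives $u(T)\le C\tilde u(2y^2)$ on $(0,\delta y]$. So \eqref{spine} and \eqref{slow} give $u(T)\le C\tilde u(3y^2)$ on $(0,2y]$. This extends to all $x$ by \eqref{ends} and the monotonicity of $\tilde u$. Now \eqref{thin} and \eqref{slow} yield \eqref{comparable}.

For $i=2$, formula \eqref{FK} gives $\tilde\psi(y^2,0)\asymp e^{-y}y^{-3}$. For the upper bound, drop the potential. For the lower bound, keep only the paths that stay in the ball of radius $y/2$ and end in the unit ball. This proves the formula for $G_2$.

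Finally, let $0\le z\ll y$ and $g(r,x)=S_r\phi^3_{y+z}(x+z)-S_r\phi^3_y(x)$. Both terms solve \eqref{fkpp} on $x>0$ with the same initial data. So $e^{-x}g$ solves a heat equation with a nonnegative potential and zero initial data. Therefore
\[
0\le e^{-x}g(5y^2,x)\le\sup_{r\le5y^2}S_r\phi^3_{y+z}(z)\le Cze^{z-G_3(y+z)}.
\]
The last step uses the Harnack inequality, and \eqref{comparable} at time $6y^2$. Small $r$ is allowed here because $\phi^3_{y+z}$ vanishes on the ball of radius $y/2$, so the solution extends there by zero to negative times.

Take $x=\delta y$. By \eqref{comparable} and \eqref{ends}, the two terms of $g(5y^2,x)$ have orders $xe^{x+z-G_3(y+z)}$ and $xe^{x-G_3(y)}$. Since $z\ll x$, their difference is of smaller order than the first term. So the two terms are comparable, which means that $G_3(y+z)=G_3(y)+z+O(1)$.\qed

\section{Monotonicity and eigenvalue estimates}\label{secprelim}

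\begin{proof}[Proof of Lemma \ref{shape}]
Clearly $u_t\le0\le u_x$, and $u_x>0$ by the strong maximum principle. In \eqref{FK}, the initial function $e^{-x}/x$ is decreasing and the potential is increasing in $x$. So $\psi$ is nonincreasing by coupling. The same formula shows that $e^{-L(t)}=\psi(t,0)$ is continuous and strictly decreasing, tends to infinity as $t\to0$, and is $O(t^{-3/2})$.

For part 2, the inequality $u_t\le0$ and \eqref{fkpp} give $p_x\le2\kappa(u)-(1-p)^2$. Choose $\eta<e^{-2/\eps^2}$ with $4\kappa(\eta e^{2/\eps^2})\le\eps^2$. Suppose that $u\le\eta$ and $p<1-\eps$ at some point $x$. On $[x,x+2/\eps^2]$, as long as $p<1-\eps$, we have $u\le\eta e^{2/\eps^2}$ and hence $p_x\le-\eps^2/2$. So $p$ stays below $1-\eps$ and becomes negative, contradicting $u_x>0$.

For part 3, fix $r,z>0$ and let $g(t,x)=u(t+r,x+z)-u(t,x)$. This function solves $g_t=\frac12g_{xx}-g_x+kg$ for a bounded function $k$. It is negative at $t=0$ and positive at $x=0$. Fix $t$. The Feynman--Kac formula gives $g(t,x)=g_+(x)-g_-(x)$, where $g_+>0$ comes from the paths that hit zero before time $t$, and $g_->0$ comes from the other paths.

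Let $x<x'$. A path from $x'$ that hits zero must first meet an independent path from $x$ that does not. Exchanging the paths at their first meeting preserves their joint law and the product of their weights. Hence $g_+(x')g_-(x)\le g_+(x)g_-(x')$, so $g(t,x')>0$ implies $g(t,x)>0$. Taking $z=\sigma_0r$ and letting $r\to0$, we see that $\sigma(t,x')<\sigma_0$ implies $\sigma(t,x)\le\sigma_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{eigen}]
The lower bound in \eqref{lamV} holds because $V\ge V(y)$ on $(0,y)$. For the upper bound, use a sine function supported on $[y-d,y]$. Thus $\lambda\to0$ and $\rho(y)\le y$.

Let $\varphi$ be the positive eigenfunction with $\int_0^y\varphi^2=1$. Hadamard's formula for a Dirichlet eigenvalue gives $\lambda'(y)=-\frac12\varphi'(y)^2$. Write $\rho=\rho(y)$. Since $\varphi''+(\pi/\rho)^2\varphi=2V\varphi\ge0$, variation of constants gives
\[
\varphi(y-x)\ge|\varphi'(y)|\,\frac\rho\pi\sin\frac{\pi x}\rho\qquad(0\le x\le\rho).
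\]
Squaring and integrating yields $\varphi'(y)^2\le2\pi^2/\rho^3$. Since $-\lambda'=\pi^2\rho'/\rho^3$, we get $0<\rho'\le1$.

Next, $\kappa(z)=\beta\,\E[\xi-(1-(1-z)^\xi)/z]$. The quantity inside the expectation lies between $(\xi-1/z)^+$ and $\xi\min\{1,\xi z\}$. This gives \eqref{VH}.

If $y^\alpha H(y)\to a$, then \eqref{VH} with $d=\sqrt y$ shows that $y^\alpha V(y)\to a$. For $\alpha<2$, apply \eqref{lamV} with $y^{\alpha/2}\ll d\ll y$ to get $\lambda(y)\sim ay^{-\alpha}$.

For $\alpha=2$, the number $y^2\lambda(y)$ is the principal Dirichlet eigenvalue on $(0,1)$ for the nonnegative potential $y^2V(yz)$. This potential tends to $a/z^2$ locally uniformly on $(0,1]$. It follows that
\[
y^2\lambda(y)\to\min\Big\{\int_0^1\Big(\tfrac12\varphi'^2+\frac a{z^2}\varphi^2\Big):\varphi\in H_0^1(0,1),\ \int_0^1\varphi^2=1\Big\}.
\]
The upper bound uses compactly supported test functions, which suffice by Hardy's inequality. The lower bound uses weak compactness in $H^1_0$ and Fatou's lemma. The minimizer is a multiple of $\sqrt z\,J_{\sqrt{2a+1/4}}(jz)$, and the minimum is $j^2/2$.
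\end{proof}

\end{document}
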